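\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sR}{{}^*\mathbf R}
\newcommand{\sC}{{}^*\mathbf C}
\newcommand{\E}{\mathsf E}
\newcommand{\D}{\mathscr D}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ini}{in}
\title{An exact tropical formula for non-standard complex integrals}
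\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros, Hrushovski and Loeser identified the standard part of the integral of a non-standard complex $(n,n)$-form with an integral on a Berkovich space. We express the integral itself, in every bidegree and over every semi-algebraic chain, as a finite sum of integrals over the cells of a tropicalization. This gives an expansion to all orders in $1/\log|t|$. It also extends their comparison theorem to all bidegrees under a condition on tropical dimension, and we determine the bidegrees in which this condition can be dropped. For one-parameter families, the formula holds with data independent of $t$, up to a power of $|t|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $t$ be an infinitesimal complex number, let $\lambda=-\log|t|$, and let $C$ be Robinson's asymptotic field, which carries both an archimedean and a non-archimedean absolute value. On a smooth $n$-dimensional $C$-scheme $X$, Ducros, Hrushovski and Loeser consider a complex $\mathsf A^{\bullet,\bullet}$ of differential forms built from the expressions
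\[
\lambda^{-|I|}\,\varphi\Bigl(\frac{\log|f_1|}{\lambda},\dots,\frac{\log|f_m|}{\lambda}\Bigr)\,d\log|f_I|\wedge d\Arg f_J ,\qquad \Arg=\frac{\arg}{2\pi}.
\]
Their main theorem \cite[Theorem 8.1]{DHL} attaches to such a form $\omega$ a form $\omega_\flat$ on $X^{\rm an}$, in the sense of Chambert-Loir and Ducros \cite{CLD}. For $\omega$ compactly supported of bidegree $(n,n)$, it gives
\begin{equation}\label{dhl}
\std\int_{X(C)}\omega=\int_{X^{\rm an}}\omega_\flat ,
\end{equation}
where $\std$ is the standard part. For a meromorphic family this determines the limit of $\int_{X_t}\omega_t$, without a rate of convergence. In this paper we remove the standard part from \eqref{dhl}, allow every bidegree, and replace $X(C)$ by an arbitrary semi-algebraic chain.

Several earlier results are close to ours. For a fixed complex variety with the trivial valuation, Mikami \cite{Mik} proves a limit formula on generic semi-algebraic chains, with holomorphic logarithmic forms in place of $d\Arg$. For this he introduces weighted tropicalizations of such chains; see also \cite{WT}. Tropical limits of amoebas and of integration currents are studied by Jonsson \cite{Jon} and Babaee \cite{Bab}. Beyond the leading term, Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS} compute certain periods of toric hypersurfaces up to a power of $t$; see also \cite{Yam}. The idea that strata of positive codimension produce the lower order terms, and with them zeta values, is theirs. The shape of our formula is modelled on the local Euler--Maclaurin formula of Berline and Vergne \cite{BV}.

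\subsection{}\label{example}
Consider the example of \cite[1.2]{DHL}. For $\varphi\in\mathscr C_c^\infty(\R)$, put
\[
I(t)=\frac1\lambda\int_{\C}\varphi\Bigl(\frac{\log|z(z-t)|}{\lambda}\Bigr)\,d\log|z|\wedge d\Arg z .
\]
We shall see in \ref{zeta} that
\[
I(t)=\int_{-\infty}^{-2}\varphi+\frac12\int_{-2}^{\infty}\varphi
+\frac{\zeta(3)}{4}\,\frac{\varphi''(-2)}{\lambda^3}
+\frac{3\zeta(5)}{16}\,\frac{\varphi^{(4)}(-2)}{\lambda^5}+O(\lambda^{-6}).
\]
The first two terms are the non-archimedean integral, and they come from the edges of a tropical line. All the other terms come from the moments of one exponentially decreasing distribution, placed at the vertex.

\subsection{}
The same picture holds in general. Let $\alpha=\sum\varphi_{I,J}\,d'x_I\wedge d''x_J$ be a compactly supported smooth $(p,q)$-superform on $\R^m$, and set
\[
\alpha_\lambda^\sharp=\lambda^{-p}\sum\varphi_{I,J}(\log|z|/\lambda)\,d\log|z_I|\wedge d\Arg z_J .
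\]
Let $c$ be a semi-algebraic $(p+q)$-chain in the torus over the ultrapower $\sC$. Thus $c$ is an arbitrary sequence of chains of bounded complexity, with no regularity in $t$. We attach to it a polyhedral set $\Trop(c)\subset\sR^m$. The heart of our main result, Theorem \ref{main}, is the following statement.

\begin{theo}
There is a decomposition of $\Trop(c)$ into finitely many cells and, for each cell $\sigma$ of dimension at most $p$, a distribution $\mu_\sigma$ on the normal space of $\sigma$, exponentially decreasing with standard constants, such that for all $\alpha$
\begin{equation}\label{formula}
\int_c\alpha_\lambda^\sharp=\sum_\sigma\lambda^{\dim\sigma-p}\int_{\sigma/\lambda}\bigl\la\mu_\sigma(y),\alpha(w+y/\lambda)\bigr\ra\,dw .
\end{equation}
The standard parts of the $\mu_\sigma$ are determined by the initial degenerations of $c$. If $c$ is an $n$-dimensional subvariety and $p=q=n$, then the mass of $\mu_\sigma$ for an $n$-cell $\sigma$ is given exactly by its tropical multiplicity.
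\end{theo}

There is no error term in \eqref{formula}. Taylor's formula turns it into an expansion to all orders in $1/\lambda$, and it determines the integrals of \cite{DHL} completely (Corollary \ref{overC}).

\subsection{}
We draw two further consequences. The first is an analogue of \eqref{dhl} in bidegree $(p,q)$ (Theorem \ref{bidegree}). If the non-archimedean tropicalization of $c$ has dimension at most $p$, and that of $\partial c$ has dimension less than $p$, then
\[
\std\int_c\omega=\int_{c_\flat}\omega_\flat
\]
for a tropical chain $c_\flat$ with integral coefficients. For $p,q\le n$, such a formula holds for all chains, with real coefficients, exactly when $q\le1$ or $p=n$.

The second concerns meromorphic families (Theorem \ref{families} and Corollary \ref{classical}). There is a smooth function $F$ on $[0,1]$, given by \eqref{formula} with standard data, and a number $\eps>0$ such that
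\[
\int_{X_t}\omega_t=F(1/\lambda)+O(|t|^\eps),\qquad F(0)=\int_{X^{\rm an}}\omega_\flat .
\]
We compute $F'(0)$, and find that the rate $O(1/\lambda)$ is optimal. The exponent $\eps$ necessarily depends on the family, and we do not determine its best value.

\subsection{}
The proof has two independent parts. In Section \ref{s-arr} we show that a family of distributions on a polyhedron which is H\"older continuous in a suitable sense can be replaced by a constant family, at the cost of similar families on the facets. In Section \ref{s-chains} we show that the translates of a semi-algebraic chain have this continuity. Theorem \ref{main} then follows by descending induction on the dimension of the cells.

\section{The general framework}

\subsection{The fields}
We fix a non-principal ultrafilter $\mathscr U$ on $\C$ converging to $0$, and write $\sR$ and $\sC$ for the ultrapowers. An \emph{internal} object is a sequence of ordinary objects indexed by $t$, modulo $\mathscr U$. Integrals and norms of internal objects are computed term by term. A number is \emph{bounded} if its absolute value is at most a standard integer. The constants implied by $O(\cdot)$ are standard. The letters $K$ and $a$ denote positive standard constants, with $a\le1$, which may be respectively increased and decreased from line to line.

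We use the overspill principle. An internal set of bounded numbers has a standard bound. An internal set containing all positive infinitesimals, or all positive unbounded numbers, contains a positive standard number.

As in \cite{DHL}, the field $C=R(i)$ is the residue field of the ring $A$ of elements of $\sC$ bounded by a power of $|t|^{-1}$. We normalize its non-archimedean absolute value by $\log|z|_\flat=\std(\log|z|/\lambda)$. A maximal subfield containing $\R$ of a convex subring of $\sR$ maps isomorphically onto the residue field. We fix such a \emph{coefficient field} $R\subset A\cap\sR$, and use it to extend scalars from $C$ to $\sC$.

\subsection{Tropicalization with non-standard values}\label{trop}
Choose an $\R$-subspace $\Gamma\subset\sR$ which contains $\lambda$ and is complementary to the subspace of bounded numbers. For $z\in\sC^\times$, let $\log_\Gamma|z|$ be the component of $\log|z|$ in $\Gamma$. The projection onto $\Gamma$ is non-decreasing, so $-\log_\Gamma|\cdot|$ is a valuation. Its residue field is $\C$.

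Let $T=\mathbf G_{\rm m}^m$, and let $V\subset T(\sC)$ be semi-algebraic. Then $\log_\Gamma|V|\subset\Gamma^m$ is a finite union of closed polyhedra, defined by integral linear forms and constants in $\Gamma$ \cite{AGS}. We write $\Trop(V)$ for the subset of $\sR^m$ defined by the same inequalities. If $V$ is defined over a non-trivially valued real closed subfield, the constants can be taken in its value group, by model completeness \cite{CD}. If $V$ is a subvariety of pure dimension $n$, then $\Trop(V)$ has pure dimension $n$. This is the theorem of Bieri and Groves \cite{BG}, which holds in any rank by completeness of the theory of algebraically closed valued fields of residue characteristic zero.

Every point of $\log|V|$ is at bounded distance from $\Trop(V)$. By overspill, these distances have a common standard bound.

\subsection{Superforms and chains}
We give $T(\C)$ its invariant flat metric, and let $x\in\R^m$ act on it by $z\mapsto e^xz$. Fix $p$ and $q$, and put $k=p+q$. Let $\E$ be the real vector space with basis $d'x_I\wedge d''x_J$, where $|I|=p$ and $|J|=q$. Its dual is $\Lambda^p\R^m\otimes\Lambda^q\R^m$. We write $\iota_v$ for contraction with $v\in\R^m$ in the variables $d'x$. A superform is a map $\alpha=\sum\varphi_{I,J}\,d'x_I\wedge d''x_J$ from $\R^m$ to $\E$. Complex coefficients are treated by linearity. We put
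\[
\alpha^\sharp=\sum\varphi_{I,J}(\log|z|)\,d\log|z_I|\wedge d\Arg z_J,\qquad \alpha_\lambda=\lambda^{-p}\alpha(\cdot/\lambda).
\]

A semi-algebraic $k$-\emph{chain} is a finite combination, with non-zero integer coefficients, of disjoint oriented semi-algebraic $\mathscr C^1$ submanifolds of $T(\C)$ of dimension $k$. These need not be closed or bounded. A chain $c$ is a locally normal current on $T(\C)$, and $\partial c$ is again a semi-algebraic chain; see \cite{Har}. A chain over $\sC$ is a sequence of chains of bounded complexity: the coefficients, the number of pieces, and the number and degrees of the defining polynomials are bounded. Its boundary has bounded complexity too, by triangulation in families \cite{vdD}.

We write $\Trop(c)$ for the tropicalization of the support of $c$. We define an $\E^*$-valued measure $S_c$ by
\[
\la S_c,\alpha\ra=\int_c\alpha^\sharp .
\]

\subsection{Slices}\label{slices}
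Let $L\subset\R^m$ be a subspace of dimension $p$, oriented by a unit vector $o\in\Lambda^pL$. Let $\pr$ be the orthogonal projection onto $L$, and let $\vol_L$ be the $(p,0)$-form obtained by pulling back the volume form of $L$. We make two remarks.

First, every element of $\E$ annihilated by $o\otimes\Lambda^q\R^m$ is a sum of forms $\beta$, each satisfying $\iota_v\beta=0$ for some unit vector $v\in L$. This is clear in orthonormal coordinates adapted to $L$.

Second, let $B\subset L$ and $B'\subset L^\perp$ be open balls, and let $c'$ be the part of $c$ over $B+B'$. Suppose that $\partial c$ vanishes over $B+B'$, and that the support of $c'$ is proper over $B$. The general fibres of $c'\to B$ are then compact $q$-cycles, all with the same class $\kappa\in H_q(T(\C),\Z)=\Lambda^q\Z^m$. By Fubini's theorem,
\begin{equation}\label{fubini}
\int_{c'}\bigl(\psi(\pr x)\vol_L\wedge\, d''x_J\bigr)^\sharp=\la\kappa,d''x_J\ra\int_L\psi\qquad(\psi\in\mathscr C_c^\infty(B)).
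\end{equation}

\subsection{Exponentially decreasing distributions}
For a $\mathscr C^1$ superform $\psi$, put
\[
\|\psi\|_a=\sup_y e^{-a|y|}\bigl(|\psi(y)|+|D\psi(y)|\bigr).
\]
Let $\D_a$ be the dual of $\mathscr C_c^\infty(\R^m,\E)$ for this norm. We denote the dual norm by $\|\cdot\|_a$ as well. An element $\mu\in\D_a$ extends by continuity to those $\psi$ with $|\psi|+|D\psi|=o(e^{a|y|})$. In particular it has moments of all orders. Its \emph{mass} is its restriction to constant forms, an element of $\E^*$. If $b\le a$, then $\|\mu\|_b\le\|\mu\|_a$. The translation $\tau_x$, defined by $\la\tau_x\mu,\psi\ra=\la\mu,\psi(x+\cdot)\ra$, has norm at most $e^{a|x|}$.

A polyhedron $\sigma$ has a direction space $L_\sigma$, and a Euclidean measure $[\sigma]$ of dimension $\dim\sigma$. For a bounded continuous map $\Phi\colon\sigma\to\D_a$, we define a distribution $I_\sigma(\Phi)$ by
\[
\la I_\sigma(\Phi),\psi\ra=\int_\sigma\la\Phi(x),\psi(x+\cdot)\ra\,dx .
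\]
The integrand is $O(e^{-a|x|})$ when $\psi$ has compact support. If $\Phi$ is constant with value $\mu$, this is the convolution $[\sigma]*\mu$.

We call $\mu$ \emph{normal to $\sigma$} if $\la\mu,\psi\ra$ depends only on the restriction of the function $\psi$ to $L_\sigma^\perp$. Such a $\mu$ is determined by $[L_\sigma]*\mu$.

\section{Tame families on a hyperplane arrangement}\label{s-arr}

\subsection{}
Everything in this section is standard. Let $\HH$ be a finite set of non-constant affine functions on $\R^m$, stable under $h\mapsto-h$ and containing the coordinates. We write $\vec h$ for the linear part of $h$. \emph{No constant in this section depends on the constant terms of the functions $h$.} The results therefore apply to internal arrangements with standard cardinality and standard linear parts.

A \emph{cell} is the closure of a non-empty set obtained by prescribing the sign of each $h\in\HH$. For a cell $\sigma$, let $\HH_\sigma$ be the set of those $h$ which are non-negative and non-constant on $\sigma$. With the convention $\min\emptyset=+\infty$, put
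\[
r_\sigma(x)=\min_{h\in\HH_\sigma}h(x)\quad(x\in\sigma),\qquad
r_v(x)=\min_{\vec h(v)\ne0}|h(x)|\quad(x,v\in\R^m).
\]
Then $r_v\ge r_\sigma$ on $\sigma$ if $v\in L_\sigma$. Put also
\[
g(x)=\min_B\max_{h\in B}|h(x)|,
\]
where $B$ runs over the sets of $m-p$ elements of $\HH$ with independent linear parts. If $p\ge m$, put $g=0$. The function $g$ is Lipschitz and vanishes on the cells of dimension at most $p$. If $\dim\sigma>p$, every $B$ contains a function which is non-constant on $\sigma$, so that $g\ge r_\sigma$ on $\sigma$.

Finally, let $\varsigma(s)=e^s/(1+e^s)$ and
\[
\Delta(x,x')=\max_{h\in\HH}|\varsigma(h(x))-\varsigma(h(x'))| .
\]
The function $\varsigma$ is increasing, and it satisfies $|(\log\varsigma')'|\le1$ and $e^s=\varsigma/(1-\varsigma)$. This gives the following properties.
\begin{enumerate}
\item[(a)] $\Delta(x,x'')\le\Delta(x,x')$ for $x''\in[x,x']$, and $\Delta(x+y,x'+y)\le e^{K|y|}\Delta(x,x')$.
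\item[(b)] If $h(x)\le0$, and either $h(x')\le0$ or $\Delta(x,x')\le\frac14$, then $|e^{h(x)}-e^{h(x')}|\le8\Delta(x,x')$.
\item[(c)] $\Delta(x,x')\le e^{-\min(r_\sigma(x),r_\sigma(x'))}$ for $x,x'\in\sigma$.
\item[(d)] $\Delta(x,x+v)\le Ke^{-r_v(x)}$ for every unit vector $v$.
\end{enumerate}

\begin{lemm}\label{local}
Fix $M>0$. If $\Delta(x,x')$ is small enough, there is a vector $u$ with $|u|\le K\Delta(x,x')$ such that each $h\in\HH$ has the same sign at $x+y$ and at $x'+u+y$ whenever $|y|\le M$.
\end{lemm}

\begin{proof}
Take $M'>1+(M+1)\max|\vec h|$, and let $\HH'$ be the set of $h$ with $|h(x)|\le M'$. Suppose $\Delta(x,x')$ is small. For $h\in\HH'$ we have $|h(x)-h(x')|\le K\Delta(x,x')$. For $h\notin\HH'$, the number $h(x')$ has the sign of $h(x)$, and $|h(x')|\ge M'-1$. The linear system $\vec h(u)=h(x)-h(x')$, for $h\in\HH'$, has the solution $x-x'$. Its solution of least norm satisfies $|u|\le K\Delta(x,x')\le1$, and has the required property.
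\end{proof}

\subsection{}
A \emph{tame family} on a cell $\sigma$, with constants $(K,a)$, is a map $\Phi\colon\sigma\to\D_a$ such that
\[
\|\Phi(x)\|_a\le Ke^{-ag(x)},\qquad\|\Phi(x)-\Phi(x')\|_a\le K\Delta(x,x')^a .
\]
These inequalities persist when $a$ is decreased. In particular a sum of tame families is tame.

\begin{prop}\label{peel}
Let $\Phi$ be a tame family on $\sigma$. There are tame families $\Psi_{\sigma'}$ on the facets $\sigma'$ of $\sigma$, and an element $\mu\in\D_a$ normal to $\sigma$, such that
\[
I_\sigma(\Phi)=[\sigma]*\mu+\sum_{\sigma'}I_{\sigma'}(\Psi_{\sigma'}).
\]
If $\dim\sigma>p$, then $\mu=0$. If $\dim\sigma\le p$ and the mass of $\Phi(x)$ differs from some $e\in\E^*$ by at most $Ke^{-ar_\sigma(x)}$ for all $x$, then $\mu$ can be chosen of mass $e$. The norm of $\mu$ and the constants of the $\Psi_{\sigma'}$ are controlled by $K$, $a$ and the family of linear parts of $\HH$.
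\end{prop}

\begin{proof}
If $\sigma$ is a point, take $\mu=\Phi$. Otherwise write $r=r_\sigma$.

\emph{The constant part.} If $\dim\sigma>p$, put $\nu=0$. If $\dim\sigma\le p$ and $r$ is bounded, let $\nu$ be the value of $\Phi$ at a point where $r$ is maximal. If $\dim\sigma\le p$ and $r$ is unbounded, let $\nu$ be the limit of $\Phi(x)$ as $r(x)\to\infty$, which exists by (c). By the inequality $g\ge r$ in the first case, and by (c) in the others,
\begin{equation}\label{decay}
\|\Phi(x)-\nu\|_a\le Ke^{-ar(x)} .
\end{equation}
If $e$ is given, the mass of $\nu$ differs from $e$ by at most $Ke^{-ar(x)}$ for every $x$. We can then make it equal to $e$ by adding a Dirac mass at $0$, and \eqref{decay} remains true. The family $\Phi-\nu$ is tame, since $g$ vanishes on $\sigma$ when $\nu\neq0$.

\emph{Splitting the remainder.} For $h\in\HH_\sigma$, put
\[
\vartheta_h=e^{-h}\Big/\sum_{h'\in\HH_\sigma}e^{-h'},\qquad\Phi_h=\vartheta_h\,(\Phi-\nu).
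\]
Then $\sum_h\Phi_h=\Phi-\nu$. As $\vartheta_h\le e^{-a(h-r)}$, we have $\|\Phi_h(x)\|_a\le Ke^{-ah(x)}$. By (b),
\[
|\vartheta_h(x)-\vartheta_h(x')|\le\min\bigl(1,Ke^{r(x)}\Delta(x,x')\bigr)\le Ke^{ar(x)}\Delta(x,x')^a .
\]
Together with \eqref{decay}, this shows that $\Phi_h$ is tame.

\emph{Moving $\Phi_h$ to the boundary.} Let $v\in L_\sigma$ be the shortest vector with $\vec h(v)=1$. Since $h\ge0$ on $\sigma$, every line of direction $v$ which meets $\sigma$ enters it through a facet. For $x$ on a facet, we have $x+sv\in\sigma$ with $s\geq0$ exactly when $s\le s(x)$, where
\[
s(x)=\min\bigl\{h'(x)/|\vec h'(v)|:\ h'\in\HH_\sigma,\ \vec h'(v)<0\bigr\}.
\]
Let $n_{\sigma'}$ be the inner unit normal of $\sigma'$. Fubini's theorem gives
\[
I_\sigma(\Phi_h)=\sum_{\sigma'}\max(\la v,n_{\sigma'}\ra,0)\,I_{\sigma'}(\Psi),\qquad
\Psi(x)=\int_0^{s(x)}\tau_{sv}\Phi_h(x+sv)\,ds ,
\]
the last integral being taken in the weak sense.

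Let us check that $\Psi$ is tame on each facet. Take $b\le a$ with $b|v|\le a/2$. In $\D_b$, the integrand has norm at most $Ke^{-as/2}$, and also at most $Ke^{Ks}e^{-ag(x)}$. By (a), the integrands at $x$ and $x'$ differ by at most $Ke^{Ks}\Delta(x,x')^a$ for $s\le\min(s(x),s(x'))$. Bounding a minimum by a weighted geometric mean, we find $b'>0$ such that
\[
\int_0^\infty\min\bigl(e^{-as/2},e^{Ks}u\bigr)\,ds=O(u^{b'})\qquad(u\geq0).
\]
This bounds $\|\Psi(x)\|_b$ as required. It also bounds the part of $\Psi(x)-\Psi(x')$ coming from the common range of integration. The remaining part has norm at most $K|e^{-as(x)/2}-e^{-as(x')/2}|$. The function $e^{-as(x)/2}$ is zero, or is a maximum of fixed positive powers of the functions $e^{-h'(x)}$. By (b), it is H\"older continuous for $\Delta$. Hence $\Psi$ is tame.

\emph{Normalization.} It remains to treat $[\sigma]*\nu$ when $\dim\sigma\le p$. Let $\pi$ be the orthogonal projection onto $L_\sigma^\perp$, and put $\mu=\pi_*\nu$. It is normal to $\sigma$, it has the same mass as $\nu$, and $\|\mu\|_a\le\|\nu\|_a$. In orthonormal coordinates $y_i$ on $L_\sigma$, we have $\la\nu-\mu,\psi\ra=\sum_i\la\nu_i,\partial_i\psi\ra$, where
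\[
\la\nu_i,\chi\ra=\Bigl\la\nu(y),\ y_i\int_0^1\chi\bigl(\pi y+s(y-\pi y)\bigr)\,ds\Bigr\ra .
\]
Since $|\pi y+s(y-\pi y)|\le|y|$, we have $\|\nu_i\|_{a/2}\le K$. By the divergence theorem on $\sigma$,
\[
[\sigma]*(\nu-\mu)=-\sum_{\sigma'}\sum_i(n_{\sigma'})_i\,[\sigma']*\nu_i .
\]
These constant families on the facets are tame, because $g$ vanishes there.
\end{proof}

\section{Translates of a semi-algebraic chain}\label{s-chains}

We begin with a volume estimate of a kind familiar in tame geometry \cite{YC}.

\begin{lemm}\label{sweep}
Let $W$ be a $\mathscr C^1$ manifold of dimension $j$, and let $\phi\colon W\to[-M,M]^j$ be a $\mathscr C^1$ map, with $M\ge1$. Suppose that $(W,\phi)$ belongs to a fixed family definable in $\R_{\rm an,exp}$. Then $\int_W|\phi^*(du_1\wedge\dots\wedge du_j)|\le KM^j$.

If moreover $|Q\circ\phi|\le\eta$, where $Q$ is a polynomial of degree at most $d$ with a coefficient of absolute value at least $1$, then the integral is at most $KM^j\eta^{1/d}$. Here $K$ depends only on the family and on $d\geq1$.
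\end{lemm}

\begin{proof}
By o-minimality \cite{DM}, the number of isolated points in the fibres of $\phi$ is uniformly bounded. By the area formula, the integral is at most $K\vol\phi(W)$. The Remez inequality of \cite{BrG} bounds the volume of $\{|Q|\le\eta\}\cap[-M,M]^j$ by $KM^j(\eta/\sup|Q|)^{1/d}$, the supremum being taken over the cube. This supremum is bounded below in terms of $j$ and $d$.
\end{proof}

\subsection{Adapted arrangements}\label{adapted}
Let $c$ be a $k$-chain over $\sC$. Let $u_1,\dots,u_{2m}$ be the real and imaginary parts of the coordinates of $T$. For each set of $k+1$ of these variables, choose a non-zero polynomial in them, with coefficients in $\sR$, which vanishes on the support of $c$. This is possible for reasons of dimension. If $k\geq1$, do the same for $\partial c$ and each set of $k$ variables. We call these polynomials the \emph{relations} of $c$.

If $Q=\sum Q_Nu^N$ is a relation, then
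\begin{equation}\label{weights}
Q(e^xu)=\sum_{Q_N\ne0}\widehat Q_N\,e^{\ell_N(x)}u^N .
\end{equation}
Here $\ell_N$ is an affine function with integral linear part and constant term $\log_\Gamma|Q_N|$, and the numbers $\widehat Q_N^{\pm1}$ are bounded.

Let $\HH$ be an arrangement on $\sR^m$ of standard cardinality, with linear parts in $\Z^m$ and constant terms in $\Gamma$. We call it \emph{adapted} to $c$ if it contains the non-constant differences $\ell_N-\ell_{N'}$ for each relation, and if $\Trop(c)$ and $\Trop(\partial c)$ are unions of cells. Adapted arrangements exist.

Every cell has a relative interior point in $\Gamma^m$, because $\Gamma$ is a non-trivial divisible ordered group. At a point $\gamma\in\Gamma^m$, each $h(\gamma)$ is zero or unbounded. So if $\gamma\in\sigma$, the set $\sigma-\gamma$ has the same bounded points as the tangent cone $C_\gamma\sigma$, which is one of finitely many standard cones. If $\gamma\notin\sigma$, then $\sigma-\gamma$ has no bounded point.

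We write $T[x,M]$ for the set of $z$ with $|\log|z|-x|\le M$. A vector $v\in\R^m$ is also viewed as an invariant vector field on the torus.

\begin{prop}\label{holder}
Let $\HH$ be adapted to $c$, and let $M$ be standard. There are standard $K$ and $a$ such that the following hold for all $x,x'\in\sR^m$ and all unit vectors $v$.
\begin{enumerate}
\item The volume of $c\cap T[x,M]$ is at most $K$.
\item If $\psi$ is supported in the ball $B(0,M)$, then
\[
|\la\tau_{-x}S_c-\tau_{-x'}S_c,\psi\ra|\le K\|\psi\|_{\mathscr C^1}\Delta(x,x')^a .
\]
\item $\int_{c\cap T[x,M]}\dist(v,T_zc)\,d\vol\le Ke^{-ar_v(x)}$.
\item For $\beta\in\E$, the integral $\int_{c\cap T[x,M]}|\beta^\sharp|$ is at most $K|\beta|e^{-ag(x)}$. If $\iota_v\beta=0$, it is at most $K|\beta|e^{-ar_v(x)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma \ref{sweep} to the coordinate projections of $e^{-x}c\cap T[0,M]$.

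Suppose that $\Delta=\Delta(x,x')\le\frac14$. Put $x_s=x+s(x'-x)$, and consider the proper homotopy $H(s,z)=e^{-x_s}z$, for $0\le s\le1$. Let $Q$ be a relation, and choose $N_0$ such that $\ell_{N_0}(x)$ is maximal. Put
\[
Q^{s}(u)=\widehat Q_{N_0}^{-1}\,e^{-\ell_{N_0}(x_s)}\,Q(e^{x_s}u).
\]
This polynomial vanishes on $e^{-x_s}c$, or on $e^{-x_s}\partial c$, and one of its coefficients is $1$. By \eqref{weights}, (a) and (b), the coefficients of $Q^s-Q^0$ are $O(\Delta)$. Hence $|Q^0|\le K\Delta$ on the part of $H([0,1]\times c)$, or of $H([0,1]\times\partial c)$, which lies in $T[0,M+1]$.

We have one such polynomial for each coordinate projection of the relevant dimension. By Lemma \ref{sweep}, the maps $H|_{[0,1]\times c}$ and $H|_{[0,1]\times\partial c}$ therefore have volume at most $K\Delta^a$ in $T[0,M+1]$, counted with multiplicity. The homotopy formula
\[
e^{-x'}c-e^{-x}c=\partial H_*([0,1]\times c)+H_*([0,1]\times\partial c)
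\]
now gives (2). If $x'=x+v$, the Jacobian of $H$ on $[0,1]\times c$ is $\dist(v,T_zc)$, and (3) follows from (d). When $\Delta>\frac14$, both (2) and (3) follow from (1) and (d).

If $\iota_v\beta=0$, then $\beta^\sharp=\iota_v(v^*\wedge\beta^\sharp)$, where $v^*$ is the invariant $1$-form dual to $v$. So the density of $\beta^\sharp$ on $c$ is at most $K|\beta|\dist(v,T_zc)$. This proves the second assertion of (4).

For the first assertion we may assume that $g(x)>0$ and $\beta=d'x_I\wedge d''x_J$. The linear parts of the functions $h$ with $|h(x)|<g(x)$ have rank less than $m-p$. Their common kernel has dimension greater than $p$, so it contains a unit vector $v$ with $v_i=0$ for all $i\in I$. Then $\iota_v\beta=0$ and $r_v(x)\ge g(x)$.
\end{proof}

\subsection{Initial degenerations}\label{initial}
For $\gamma\in\Gamma^m$, the \emph{initial measure} $S_\gamma$ of $c$ is the standard measure defined by
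\[
\la S_\gamma,\psi\ra=\std\int_{e^{-\gamma}c}\psi^\sharp .
\]

Suppose that $c$ is a subvariety $Z$ of pure dimension $n$, and that $p=q=n$. By compactness of Chow varieties, the currents $e^{-\gamma}Z$ converge along $\mathscr U$ to an effective algebraic cycle $\ini_\gamma Z$ on $T_\C$. This is the cycle of the initial degeneration of $Z$ at $\gamma$, and $S_\gamma=S_{\ini_\gamma Z}$.

Let $\gamma$ be interior to an $n$-cell $\sigma$ of $\Trop(Z)$, and let $T_\sigma$ be the subtorus with $\log|T_\sigma|=L_\sigma$. The characters which are trivial on $T_\sigma$ are bounded on $\ini_\gamma Z$, by \ref{trop}, and so are constant on its components. Thus
\[
\ini_\gamma Z=\sum_{j=1}^{m_\sigma}b_{\sigma,j}T_\sigma ,
\]
where $m_\sigma$ is the tropical multiplicity. Let $y_{\sigma,j}$ be the projection of $\log|b_{\sigma,j}|$ to $L_\sigma^\perp$. Define $e_\sigma\in\E^*$ by $S_{T_\sigma}=e_\sigma[L_\sigma]$. Then $\sum m_\sigma\int_\sigma\la e_\sigma,\alpha\ra$ is the usual integral of a superform over a weighted polyhedral complex \cite{Gub2}.

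\section{The main theorem: statement and consequences}

In this section $\alpha$ denotes a standard smooth superform, with compact support unless otherwise stated.

\begin{theo}\label{main}
Let $c$ be a semi-algebraic $(p+q)$-chain in $T(\sC)$, and fix an arrangement adapted to $c$. There exist a standard $a>0$ and, for each cell $\sigma\subset\Trop(c)$ of dimension at most $p$, an internal element $\mu_\sigma$ of $\D_a$, of bounded norm and normal to $\sigma$, with the following properties.
\begin{enumerate}
\item We have the exact equality
\[
S_c=\sum_\sigma[\sigma]*\mu_\sigma .
\]
In particular, \eqref{formula} holds for all $\alpha$.

\item The standard parts $\mu_\sigma^0\in\D_a$ of the $\mu_\sigma$ satisfy
\begin{equation}\label{recursion}
S_\gamma=\sum_{\sigma\ni\gamma}[C_\gamma\sigma]*\mu_\sigma^0\qquad(\gamma\in\Gamma^m).
\end{equation}
These equations determine $\mu^0_\sigma$ in terms of the initial measures at the cells containing $\sigma$.

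\item Let $\sigma$ be a maximal cell of $\Trop(c)$ which has dimension $p$ and is not contained in $\Trop(\partial c)$. Then the mass of $\mu_\sigma$ is $o_\sigma\otimes\kappa_\sigma$, where $o_\sigma\in\Lambda^pL_\sigma$ is a unit vector and $\kappa_\sigma\in\Lambda^q\Z^m$.

\item Suppose that $c$ is a subvariety $Z$ of pure dimension $n$, and that $p=q=n$. For each $n$-cell $\sigma$, the mass of $\mu_\sigma$ is $m_\sigma e_\sigma$, and $\mu_\sigma^0=e_\sigma\sum_j\delta_{y_{\sigma,j}}$. Moreover
\begin{align*}
\int_Z\alpha_\lambda^\sharp&=\sum_{\dim\sigma=n}m_\sigma\int_{\sigma/\lambda}\la e_\sigma,\alpha\ra+O(1/\lambda),\\
\int_Z|\alpha_\lambda^\sharp|&=\sum_{\dim\sigma=n}m_\sigma\int_{\sigma/\lambda}|\la e_\sigma,\alpha\ra|+O(1/\lambda).
\end{align*}
\end{enumerate}
\end{theo}

The proof is given in Section \ref{s-proof}.

\subsection{Expansion to all orders}\label{expansion}
For $0\le s\le1$, put
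\[
F(s)=\sum_\sigma s^{p-\dim\sigma}\int_{\sigma/\lambda}\la\mu_\sigma(y),\alpha(w+sy)\ra\,dw .
\]
The function $y\mapsto\partial_s^j\alpha(w+sy)$ has polynomial growth, as does its differential, and it vanishes for $|y|<|w|-K$. Its norm $\|\cdot\|_a$ is therefore $O(e^{-a|w|/2})$. So $F$ is smooth, and each of its derivatives of standard order is bounded. By (1), $\int_c\alpha_\lambda^\sharp=F(1/\lambda)$. Taylor's formula gives, for every standard $N$,
\begin{equation}\label{taylor}
\int_c\alpha_\lambda^\sharp=\sum_{j<N}\lambda^{-j}\sum_\sigma\ \sum_{|\mathbf i|=j-p+\dim\sigma}\frac1{\mathbf i!}\int_{\sigma/\lambda}\bigl\la\mu_\sigma(y),y^{\mathbf i}\,\partial^{\mathbf i}\alpha(w)\bigr\ra\,dw+O(\lambda^{-N}).
\end{equation}
The term of order $j$ involves only the cells of dimension at least $p-j$. It depends on finitely many moments of the $\mu_\sigma$, which are bounded and independent of $\alpha$.

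\begin{rema}
Theorem \ref{main} contains a uniform statement about ordinary chains. Given a bound on the complexity, there are $K$ and $a$ such that every chain $c$ in $T(\C)$ satisfying this bound admits a decomposition $S_c=\sum[\sigma]*\mu_\sigma$, with at most $K$ polyhedra $\sigma$, all of dimension at most $p$, and with $\|\mu_\sigma\|_a\le K$. Indeed, a sequence of counterexamples for $(K,a)=(j,1/j)$ would define a chain over $\sC$ contradicting (1).
\end{rema}

\subsection{Integrals over the field $C$}
Let $X$ be a smooth $C$-scheme of pure dimension $n$, and let $\omega\in\mathsf A^{n,n}(X)$. A \emph{chart} of $\omega$ consists of a dense open subscheme $U$, a closed immersion $f\colon U\to T_C$, and a smooth superform $\alpha$ on $\R^m$ such that $\omega|_U=f^*\alpha_\lambda^\sharp$. Here $\alpha$ need not have compact support.

A chart exists on each connected component of $X$. To find one, start from a Zariski-local expression of $\omega$ and discard the $f_i$ which vanish identically. Invert the others, shrink $U$, and add further units to obtain a closed immersion. The coefficients are smooth near the tropicalization of $U$, and we extend them to $\R^m$ by a cut-off.

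Let $V\subset X(C)$ be semi-algebraic, and suppose that $\omega|_V$ vanishes outside a definably compact set. Then $\int_V\omega$ is defined in \cite[Section 5]{DHL}. For a standard $B$, let $U_B\subset U(C)$ be defined by the inequalities $|t|^B\le|f_i|\le|t|^{-B}$.

\begin{lemm}\label{tail}
For every standard $N$ there is a standard $B$ such that $\int_{V\setminus U_B}|\omega|\le|t|^N$.
\end{lemm}

\begin{proof}
By \cite[Lemma 3.2]{DHL}, we may assume that $V$ lies in a definably compact subset of a liftable affine open subscheme $X'$, on which $\omega$ is given by a single formula. Let $h\in\mathscr O(X')$ be a function whose non-vanishing locus is dense and contained in $U$. For large $j$, the functions $h^jf_i^{\pm1}$ are regular on $X'$, hence bounded on $V$ by a power of $|t|^{-1}$. So for any standard $B'$, we have $|h|<|t|^{B'}$ on $V\setminus U_B$ as soon as $B$ is large enough.

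Now lift these data to $A$. If $B'$ is positive and unbounded, the part of the lift of $V$ on which $|h|\le|t|^{B'}$ reduces into $\{h=0\}$. The integral of $|\omega|$ over this part is then smaller than every standard power of $|t|$, by \cite[Corollary 5.4]{DHL}. By overspill, it is at most $|t|^N$ for some standard $B'$.
\end{proof}

\begin{coro}\label{overC}
Let $c$ be the $2n$-chain obtained from $f(V\cap U(C))$, with its complex orientation, by extending scalars to $\sC$. Let $\theta\colon\R^m\to[0,1]$ be a standard cut-off function equal to $1$ on $[-B-1,B+1]^m$, with $B$ as in Lemma \ref{tail}. Then $\int_V\omega$ differs by at most $|t|^N$ from the class of
\[
\sum_\sigma\lambda^{\dim\sigma-n}\int_{\sigma/\lambda}\la\mu_\sigma(y),(\theta\alpha)(w+y/\lambda)\ra\,dw .
\]
\end{coro}

\begin{proof}
By the lemma, we may replace $\omega$ by $f^*(\theta\alpha)_\lambda^\sharp$, whose support lies in a definably compact subset of $U(C)$. Its integral over $V$ is, by definition, the class of the corresponding integral over any lifting \cite[5.3 and 5.10]{DHL}. Extension of scalars along the coefficient field provides such a lifting, and we apply \eqref{formula}.
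\end{proof}

The cells and the $\mu_\sigma$ do not depend on $N$. They therefore determine $\int_V\omega$, as a limit for $|\cdot|_\flat$. For $V=X(C)$, Theorem \ref{main}\,(4) shows that the integrals of $\omega$ and $|\omega|$ differ by $O(1/\lambda)$ from tropical integrals over $\Trop(c)/\lambda$.

\subsection{Comparison in all bidegrees}
Let $U\subset T_C$ be a closed subvariety of pure dimension $n$, let $Z$ be its extension to $\sC$, and let $c$ be a $(p+q)$-chain in $Z$. We take $\omega=\alpha_\lambda^\sharp|_U$, with $\alpha$ compactly supported of bidegree $(p,q)$.

Write $\Trop_\flat(c)$ for the set of standard parts of the bounded points of $\Trop(c)/\lambda$. It is the union of the real polyhedra $\std(\sigma/\lambda)$. The set $\Trop_\flat(Z)$ is the tropicalization of $U$ for $|\cdot|_\flat$. Giving $\omega_\flat$ amounts to giving the restriction of $\alpha$ to this polyhedral set \cite{CLD,Gub2}.

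Choose a rational polyhedral decomposition of $\Trop_\flat(Z)$ in which the sets $\std(\sigma/\lambda)$, for $\sigma\subset\Trop(c)$, are subcomplexes. For a cell $P$, put
\[
\mathbf F_q(P)=\sum_{P'\supset P}\Lambda^qL_{P'}\subset\Lambda^q\R^m .
\]
Following \cite{IKMZ}, a \emph{tropical chain} is a sum $c_\flat=\sum P\otimes\kappa_P$ over oriented $p$-cells, with $\kappa_P\in\mathbf F_q(P)$. The number $\sum_P\int_P\la o_P\otimes\kappa_P,\alpha\ra$ then depends only on the restriction of $\alpha$ to $\Trop_\flat(Z)$. We denote it by $\int_{c_\flat}\omega_\flat$.

\begin{theo}\label{bidegree}
Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $q\le1$ or $p=n$;
\item[(ii)] $\dim\Trop_\flat(c)\le p$, and $\Trop_\flat(\partial c)$ contains no $p$-dimensional polyhedron.
\end{enumerate}
Then there is a tropical chain $c_\flat$, supported on $\Trop_\flat(c)$, such that for all $\alpha$
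\[
\std\int_c\omega=\int_{c_\flat}\omega_\flat .
\]
In case {\rm(ii)}, its coefficients belong to $\Lambda^q\Z^m$.
\end{theo}

\begin{proof}
By \eqref{taylor}, $\std\int_c\omega$ is a sum over the $p$-cells $\sigma$ of the arrangement. The term for $\sigma$ is the $p$-dimensional integral over $\std(\sigma/\lambda)$ of the pairing of $\alpha$ with the mass of $\mu^0_\sigma$. Let $\gamma\in\Gamma^m$ be interior to $\sigma$. Then $S_\gamma=[L_\sigma]*\mu_\sigma^0$, and $r_\sigma(\gamma)$ is unbounded. By Proposition \ref{holder}\,(4) and the first remark of \ref{slices}, the mass of $\mu_\sigma^0$ lies in $o_\sigma\otimes\Lambda^q\R^m$. Hence, without any assumption on $c$,
\[
\std\int_c\omega=\sum_P\int_P\la o_P\otimes\kappa_P,\alpha\ra ,
\]
where $P$ runs over the $p$-cells of $\Trop_\flat(c)$, and $\kappa_P\in\Lambda^q\R^m$. We must show that $\kappa_P\in\mathbf F_q(P)$.

After a translation, $0$ is interior to $P$. Let $\mathscr O\subset A$ be the preimage of the valuation ring of $C$, and let $\widetilde C=\widetilde R(i)$ be its residue field. The points of $Z\cap T(\mathscr O)$ reduce into the initial degeneration $Y\subset T_{\widetilde C}$ of $U$ at $0$, which we take with its reduced structure. The tropical fan of $Y$ is the star of $\Trop_\flat(Z)$ at $0$ \cite[Section 10]{Gub1}.

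\emph{Case} (i). Let $\beta\in\Z^m$ be orthogonal to $\mathbf F_1(P)$. The image of $Y$ under the character $z^\beta$ has tropicalization $\{0\}$, so it is finite. Lift its points to units $b_j$ of $\mathscr O$. The inequality $\min_j|z^\beta/b_j-1|\le1/\lambda$ holds at every point of $Z$ at which $\log|z|/\lambda$ is infinitesimal. By overspill, it holds on $Z\cap T[0,\eta\lambda]$ for some standard $\eta>0$. On this set, $\Arg z^\beta$ takes its values in a set of length $O(1/\lambda)$. The area formula then gives, for $|I|=p$ and $|J|=q-1$,
\[
\lambda^{-p}\int_{c\cap T[0,\eta\lambda]}\bigl|d\log|z_I|\wedge d\Arg z^\beta\wedge d\Arg z_J\bigr|=O(1/\lambda).
\]
So the contraction of $\kappa_P$ with every such $\beta$ vanishes, that is, $\kappa_P\in\Lambda^q\mathbf F_1(P)$. This space equals $\mathbf F_q(P)$ if $q\le1$ or $p=n$.

\emph{Case} (ii). Near $0$, the set $\Trop_\flat(c)$ coincides with $L_P$, and $\Trop_\flat(\partial c)$ is empty. So \ref{slices} applies to balls of radius $\eta\lambda$, for a small standard $\eta$. By \eqref{fubini}, $\kappa_P$ is the homology class of a general slice, and in particular it is integral. We take the slice over a bounded point of $L_P$. It is then contained in $Z\cap T(\mathscr O)$.

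There is an open semi-algebraic neighbourhood $W$ of $Y$ in $T(\widetilde C)$ which admits a semi-algebraic deformation retraction onto $Y$ \cite[Chapter 8]{vdD}. Extend these data to $\sR$ along a coefficient field $\widetilde R\subset\mathscr O$. We obtain complex varieties $Y_t$, and neighbourhoods $W_t$ retracting onto them. As $W$ is defined by strict inequalities, its extension contains $Z\cap T(\mathscr O)$. Hence $\kappa_P$ is the class of a semi-algebraic cycle of $Y_t$, for $t$ in some element of $\mathscr U$.

Let $\beta=\sum\beta_J\,d''x_J$ be an integral form annihilating $\mathbf F_q(P)$, and put $\Omega=\sum\beta_J\,dz_J/z_J$. We claim that $\Omega$ vanishes on the smooth locus of every irreducible subvariety $Y'$ of $Y$. This fact is known, compare \cite[Proposition 1.1]{Mik}, and we recall the argument. By the Lefschetz principle we may work over $\C$. The form $\Omega$ has logarithmic poles on a simple normal crossings compactification of the smooth locus of $Y'$. Its $q$-fold residues are the values of $\beta$ on $q$-tuples of vectors which span a cone inside the tropical fan of $Y$, so they vanish. The class of $\Omega$ therefore lies in $W_{2q-1}H^q$. It comes from $H^q(T)$, which is pure of weight $2q$, so it is zero by strictness. Since logarithmic forms inject into cohomology \cite{Del}, the claim follows.

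Applying the claim to the iterated singular loci of $Y$, we see that $\Omega$ has zero integral over every semi-algebraic $q$-cycle of $Y_t$. Since $\Omega$ is cohomologous on $T$ to $(2\pi i)^q\beta^\sharp$, we get $\la\kappa_P,\beta\ra=0$. As $\mathbf F_q(P)$ is a rational subspace, it contains $\kappa_P$.
\end{proof}

\begin{rema}
Among the bidegrees with $p,q\le n$, the range in (i) cannot be enlarged. Take a small disc in the line $z_1+z_2=1$, over which $d\Arg z_1\wedge d\Arg z_2$ has non-zero integral. The form $d''x_1\wedge d''x_2$ vanishes on the tropical line, so the conclusion of the theorem fails for $(n,p,q)=(1,0,2)$. For any $p<n$ and $2\le q\le n$, multiply the line by $\mathbf G_{\rm m}^{n-1}$ and the disc by a coordinate subgroup $\R_{>0}^p\times(S^1)^{q-2}$. This gives a counterexample in bidegree $(p,q)$.
\end{rema}

\subsection{A statement about ordinary integrals}
Let $\mathscr M$ be the field of meromorphic germs at $0\in\C$. Let $\mathscr P$ be the real closed field of germs at $0^+$ of functions definable using restricted analytic functions and real powers. Every non-zero element of $\mathscr P$ has the form $bt^s(1+O(t^\eps))$, with $b\neq0$ and $\eps>0$ \cite{Mil}. We consider two kinds of families $(c_t)$:
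\begin{enumerate}
\item[(A)] the family defined, for small $t>0$, by a semi-algebraic $(p+q)$-chain over $\mathscr P$;
\item[(B)] the family $Z_t$ defined, for small complex $t\ne0$, by a closed subvariety $Z\subset T_{\mathscr M}$ of pure dimension $n$, with $p=q=n$.
\end{enumerate}
In the rest of this section, $\lambda=-\log|t|$ is an ordinary function of $t$.

\begin{theo}\label{families}
In both cases, there is a polyhedral decomposition of the tropicalization of the family and, for each cell $P$ of dimension at most $p$, an element $\mu_P\in\D_a$ normal to $P$, with the following property. For every $\alpha$ there is $\eps>0$ such that, as $t\to0$,
\[
\int_{c_t}\alpha_\lambda^\sharp=F(1/\lambda)+O(|t|^\eps),\qquad
F(s)=\sum_Ps^{p-\dim P}\int_P\la\mu_P(y),\alpha(w+sy)\ra\,dw .
\]
The function $F$ is smooth on $[0,1]$. In case {\rm(B)}, with the notation of \ref{initial} and $\eta_P=\sum_jy_{P,j}$, we have
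\[
F(0)=\sum_{\dim P=n}m_P\int_P\la e_P,\alpha\ra,\qquad
F'(0)=\sum_{\dim P=n}\int_P\la e_P,\iota_{\eta_P}d'\alpha\ra .
\]
\end{theo}

\begin{proof}
\emph{Convergence near a point.} We first show that for each $w\in\R^m$ there are a measure $S^w$ and a number $\eps>0$ such that
\begin{equation}\label{power}
|\la\tau_{-\lambda w}S_{c_t}-S^w,\psi\ra|\le K|t|^\eps\|\psi\|_{\mathscr C^1}\quad\text{if $\psi$ is supported in }B(0,\eps\lambda).
\end{equation}

In case (A), the chain $c'_s=s^wc_s$ is defined over $\mathscr P$, and we choose its relations over $\mathscr P$. Divide each of them by its largest coefficient. It becomes $Q^0+O(s^{\eps'})$, where $Q^0$ is a real polynomial having $1$ as a coefficient. For small $t'<t$, the chains $c'_s$ and $\partial c'_s$, with $t'<s<t$, sweep out definable chains $b$ and $b'$. By definable triviality and Stokes' formula, $c'_t-c'_{t'}=\partial b+b'$ for suitable orientations. On the part of these chains where $|z|\le M$, the corresponding polynomials $Q^0$ are at most $KM^Kt^{\eps'}$ in absolute value. If $\psi$ is supported in $B(0,\log M)$, the coefficients of $\psi^\sharp$ and $d\psi^\sharp$ in the coordinates $u_i$ are at most $KM^K\|\psi\|_{\mathscr C^1}$. Lemma \ref{sweep} therefore gives
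\[
\Bigl|\int_{c'_t}\psi^\sharp-\int_{c'_{t'}}\psi^\sharp\Bigr|\le KM^Kt^{\eps'/d}\|\psi\|_{\mathscr C^1}.
\]
Letting $t'$ tend to $0$ and taking $M=t^{-\eps}$, we obtain $S^w$ and \eqref{power}.

In case (B), this argument applies for $t>0$. It remains to compare $t$ with $|t|$. Put $t^w=\exp(w\log t)$, with $0\le\arg t\le2\pi$. The forms $\psi^\sharp$ are invariant under the compact torus, so $S_{t^wZ_t}=\tau_{-\lambda w}S_{Z_t}$. For each set $I$ of $n+1$ coordinates, choose a non-zero polynomial in $\mathscr M[z_I]$ vanishing on $Z$. Substitute $t^{-w}z$ for $z$, and divide by a suitable power of $t$. We obtain an equation of $t^wZ_t$ of the form $G_I+O(|t|^{\eps'})$, where $G_I\in\C[z_I]$ is non-zero and independent of $t$.

The quotient of $\C[z,\bar z]$ by the $G_I$ and their conjugates has dimension at most $2n$. So for each set of $2n+1$ real coordinates, the ideal they generate contains a non-zero real polynomial in those coordinates. These polynomials are at most $KM^K|t|^{\eps'}$ in absolute value on $t^wZ_t\cap\{|z|\le M\}$. We conclude as before, sweeping along the arc from $|t|$ to $t$.

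\emph{The formula.} Take an ultrafilter concentrated on the positive real axis. By \ref{trop}, there is an adapted arrangement whose constant terms lie in $\R\lambda$. Its cells have the form $\lambda P$, with $P$ standard. Put $\mu_P=\mu^0_{\lambda P}$. Equation \eqref{recursion} at $\gamma=\lambda w$ reads
\[
S^w=\sum_{P\ni w}[C_wP]*\mu_P .
\]
By a partition of unity, we may assume that $\alpha$ is supported in a ball $B(w,\eta)$, where $\eta$ is less than the exponent $\eps$ of \eqref{power} at $w$. We may also assume that on $B(0,2\eta)$ each $P-w$ coincides with $C_wP$, the latter being empty if $w\notin P$.

Apply \eqref{power} to $\psi(y)=\alpha(w+y/\lambda)$. For $|x|\ge2\eta\lambda$ we have $|\la\mu_P,\psi(x+\cdot)\ra|\le Ke^{-a|x|/2}$. So replacing $C_wP$ by $\lambda(P-w)$ creates an error $O(|t|^{a\eta/2})$. This proves the formula. The smoothness of $F$ was shown in \ref{expansion}.

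\emph{The first two coefficients.} In case (B), Theorem \ref{main}\,(4) gives $F(0)$. It also shows that $F'(0)$ is the sum of $\sum_P\int_P\la e_P,\partial_{\eta_P}\alpha\ra$ and of the pairings of $\alpha$ with constant elements of $\E^*$, integrated over the $(n-1)$-cells. Now $\partial_\eta=\iota_\eta d'+d'\iota_\eta$. By Stokes' formula, $\int_P\la e_P,d'\iota_\eta\alpha\ra$ is also a sum of such integrals over $(n-1)$-cells. Hence there are $k_{P'}\in\E^*$, independent of $\alpha$, such that
\[
F'(0)-\sum_{\dim P=n}\int_P\la e_P,\iota_{\eta_P}d'\alpha\ra=\sum_{\dim P'=n-1}\int_{P'}\la k_{P'},\alpha\ra .
\]
The left side vanishes when $\alpha$ is $d'$ of a compactly supported superform, because $\alpha_\lambda^\sharp$ is then exact and $Z_t$ is a cycle. Take $\alpha=d'(\ell\varphi\beta)$, where $\ell$ is an affine function vanishing on $P'$, $\varphi$ is a bump function at an interior point of $P'$, and $\beta$ is constant. We get $\la k_{P'},d'\ell\wedge\beta\ra=0$. The forms $d'\ell\wedge\beta$ span $\E$, since $\dim P'<n$. Thus $k_{P'}=0$.
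\end{proof}

\subsection{}
Let now $X$ be a smooth $\mathscr M$-scheme of pure dimension $n$, and let $(\omega_t)$ be a family of $(n,n)$-forms as in \cite[8.3]{DHL}. We state the support condition in the form in which it is used there. For some finite affine cover $(X_i)$, some generators $h_{ij}$ of $\mathscr O(X_i)$ and some $B$, the form $\omega_t$ is required to vanish outside $\bigcup_i\{\max_j|h_{ij}|\le|t|^{-B}\}$ for small $t$. This is automatic when $X$ is proper.

\begin{coro}\label{classical}
There are a smooth function $F$ on $[0,1]$ and a number $\eps>0$ such that
\[
\int_{X_t}\omega_t=F(1/\lambda)+O(|t|^\eps),\qquad F(0)=\int_{X^{\rm an}}\omega_\flat .
\]
If $X$ is connected, $F$ is given by Theorem \ref{families}, applied to a chart of $\omega$ and a large enough cut-off.
\end{coro}

\begin{proof}
We may assume that $X$ is connected. Choose a chart $(U,f,\alpha)$ over $\mathscr M$. Let $J_B(t)$ be the integral of $|\omega_t|$ over the complement of $\{|t|^B\le|f_i|\le|t|^{-B}\text{ for all }i\}$. There is a $B$ such that $J_B(t)\le|t|$ for all small $t$. Otherwise we could find $t_j\to0$ with $J_j(t_j)>|t_j|$, and an ultrafilter concentrated on this sequence would contradict Lemma \ref{tail} with $N=2$.

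Hence $\int_{X_t}\omega_t=\int_{f(U)_t}(\theta\alpha)_\lambda^\sharp+O(|t|)$ for a large enough cut-off $\theta$, and we apply Theorem \ref{families}. The value $F(0)$ is the limit of the integrals, which is $\int_{X^{\rm an}}\omega_\flat$ by \cite[Theorem 8.4]{DHL}.
\end{proof}

\begin{rema}
For the curve $z_2=2z_1$ and $\alpha=\varphi\,d'x_1\wedge d''x_1$, we find $F'(0)=\log2\int_\R\partial_2\varphi(s,s)\,ds$. So the rate $O(1/\lambda)$ cannot be improved.

Next let $Z_t=\{(z-1)^d=t\}$, with $d\ge3$, and let $\alpha(x)=x^2$ near $0$. Then $F=0$, while the integral is equivalent to $\frac d2|t|^{2/d}\lambda^{-2}$. So no exponent $\eps$ works for all families.
\end{rema}

\subsection{The example of the introduction}\label{zeta}
For the constant line $Z=\{z_1+z_2=1\}$, all the $y_{\sigma,j}$ vanish. Equation \eqref{recursion} at $\gamma=0$ reads $S_Z=\sum e_\sigma[\sigma]+\mu$, where $\sigma$ runs over the three rays and $\mu\in\D_a$.

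Pair this equality with $e^{s_1x_1+s_2x_2}\,d'x_1\wedge d''x_1$, where the $s_i$ are small, $s_1>0$ and $s_3=-s_1-s_2>0$. The rays contribute $1/s_1+1/s_3$. The left side is a complex beta integral. Writing $x!$ for the value of Euler's gamma function at $1+x$, it equals
\[
\Bigl(\frac1{s_1}+\frac1{s_3}\Bigr)\prod_{i=1}^3\frac{(s_i/2)!}{(-s_i/2)!} .
\]
The pairing with $\mu$ is analytic near $s_1=s_2=0$, so we may set $s_1=s_2=s$. This gives
\[
\la\mu,e^{s(x_1+x_2)}d'x_1\wedge d''x_1\ra=\frac1{2s}\Bigl(\frac{(s/2)!^2\,(-s)!}{(-s/2)!^2\,s!}-1\Bigr)=\frac{\zeta(3)}4s^2+\frac{3\zeta(5)}{16}s^4+O(s^5).
\]
The substitution $z=tz_1$ shows that
\[
I(t)=\lambda^{-1}\bigl\la S_Z,\ \varphi(-2+(x_1+x_2)/\lambda)\,d'x_1\wedge d''x_1\bigr\ra ,
\]
and the expansion in \ref{example} follows.

\section{Proof of the main theorem}\label{s-proof}

\subsection{A partition of unity}
Put $\Sigma=\Trop(c)$. By \ref{trop}, there is a standard $M_0$ such that $\log|z|$ is within $M_0$ of $\Sigma$ for $z$ in the support of $c$, and within $M_0$ of $\Trop(\partial c)$ for $z$ in the support of $\partial c$.

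Let $\sigma$ be a maximal cell of $\Sigma$, and let $\pr$ be the orthogonal projection onto $L_\sigma$. Choose standard smooth non-negative functions with compact support, $\psi_\sigma$ on $L_\sigma$ and $\xi_\sigma$ on $L_\sigma^\perp$. We require that $\int\psi_\sigma=1$, and that $\psi_\sigma>0$ and $\xi_\sigma=1$ on the closed balls of radius $M_0+1$. Put
\[
\rho_\sigma(y)=\psi_\sigma(\pr y)\,\xi_\sigma(y-\pr y),\qquad
D(y)=\sum_{\sigma\text{ maximal}}\int_\sigma\rho_\sigma(y-x)\,dx .
\]
The derivatives of $D$ of each standard order are bounded.

Let $x\in\sigma$, and let $\gamma$ be its component in $\Gamma^m$. By \ref{adapted}, $\gamma$ lies in $\sigma$, and $\sigma$ contains $x+(C_\gamma\sigma\cap B(0,1))$. So the volume of $\sigma\cap B(x,1)$ has a standard positive lower bound. It follows that $D$ has a standard lower bound $D_0>0$ on the $M_0$-neighbourhood of $\Sigma$.

Choose a standard smooth function $\chi\ge0$ on $\R$ with $\chi(s)=1/s$ for $s\ge D_0$. For $x\in\sigma$, put $\rho_{\sigma,x}(y)=\rho_\sigma(y-x)\chi(D(y))$. Then
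\[
\sum_{\sigma\text{ maximal}}\int_\sigma\rho_{\sigma,x}(\log|z|)\,dx=1
\]
on the support of $c$. Consequently
\begin{equation}\label{start}
S_c=\sum_{\sigma\text{ maximal}}I_\sigma(\Phi_\sigma),\qquad
\Phi_\sigma(x)=\rho_\sigma\cdot\chi(D(x+\cdot))\cdot\tau_{-x}S_c .
\end{equation}

\subsection{Proof of (1)}
The families $\Phi_\sigma$ are tame, with standard constants. Indeed, their values are supported in a fixed standard ball, and Proposition \ref{holder}\,(4) gives $\|\Phi_\sigma(x)\|_a\le Ke^{-ag(x)}$. If $\Delta(x,x')$ is small, Lemma \ref{local} gives $D(x+y)=D(x'+u+y)$ on a neighbourhood of that ball, with $|u|\le K\Delta(x,x')$. So on the ball, $\chi(D(x+\cdot))-\chi(D(x'+\cdot))$ has $\mathscr C^1$ norm $O(\Delta(x,x'))$. This estimate is trivial when $\Delta(x,x')$ is not small. Together with Proposition \ref{holder}\,(2), it gives the H\"older condition.

Now apply Proposition \ref{peel} to \eqref{start}. We treat the cells of $\Sigma$ in order of decreasing dimension, and on each cell we first add up the families received from larger cells. There is a standard finite number of steps, so all constants remain standard. We obtain $S_c=\sum[\sigma]*\mu_\sigma$, with $\mu_\sigma=0$ for $\dim\sigma>p$. Formula \eqref{formula} follows on pairing with $\alpha_\lambda$ and putting $x=\lambda w$.

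\subsection{Proof of (2)}
Let $\psi$ be a standard test form. The function $x\mapsto\la\mu_\sigma,\psi(x+\cdot)\ra$ has bounded derivative and is $O(e^{-a|x|})$. At a standard point $x$, its standard part is $\la\mu_\sigma^0,\psi(x+\cdot)\ra$. By \ref{adapted}, its integral over $\sigma-\gamma$ has standard part $\la[C_\gamma\sigma]*\mu_\sigma^0,\psi\ra$ if $\gamma\in\sigma$, and is infinitesimal otherwise. This proves \eqref{recursion}.

If $\gamma$ is interior to $\sigma$, then \eqref{recursion} expresses $[L_\sigma]*\mu^0_\sigma$ in terms of $S_\gamma$ and of the $\mu^0_{\sigma'}$ with $\sigma'\supsetneq\sigma$. As $\mu^0_\sigma$ is normal to $\sigma$, it is determined by descending induction.

\subsection{Proof of (3)}
Let $\sigma$ be as in (3), and put $L=L_\sigma$. Being maximal, $\sigma$ receives no family from another cell. By Proposition \ref{peel}, it suffices to find $\kappa_\sigma\in\Lambda^q\Z^m$ such that
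\begin{equation}\label{mass}
\la\Phi_\sigma(x),\beta\ra=\la o_\sigma\otimes\kappa_\sigma,\beta\ra+O\bigl(|\beta|e^{-ar_\sigma(x)}\bigr)\qquad(x\in\sigma,\ \beta\in\E).
\end{equation}

Fix a standard $M_1$, large compared with $M_0$ and with the supports of the functions $\rho_{\sigma'}$. A function $h\in\HH$ which is constant on $\sigma$ takes there a value in $\Gamma$, which is zero or unbounded. So there is a standard $M_2$ with the following property: if $r_\sigma(x)\ge M_2$, every $h$ which is not identically zero on $\sigma$ has constant non-zero sign on $B(x,M_1)$. Every cell meeting this ball then contains $\sigma$. Thus, in this ball, $\Sigma$ coincides with $x+L$ and $\Trop(\partial c)$ is empty.

For such an $x$, the boundary $\partial c$ vanishes on $T[x,M_1/2]$. At the points $z$ of $c$ in this region, $\log|z|$ is within $M_0$ of $x+L$. At these points we therefore have
\[
D(\log|z|)=1,\qquad\rho_{\sigma,x}(\log|z|)=\psi_\sigma(\pr(\log|z|-x)).
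\]
By \eqref{fubini}, there is an integral class $\kappa(x)$ such that
\[
\la\Phi_\sigma(x),\vol_L\wedge\,d''x_J\ra=\la\kappa(x),d''x_J\ra\quad\text{for all }J.
\]
This class is bounded, hence standard. It depends continuously on $x$ in the convex set $\{r_\sigma\ge M_2\}$, so it has a constant value $\kappa_\sigma$ there.

This proves \eqref{mass} for $\beta=\vol_L\wedge\,d''x_J$, the estimate being trivial where $r_\sigma<M_2$. For $\beta$ annihilated by $o_\sigma\otimes\Lambda^q\R^m$, it follows from the first remark of \ref{slices} and Proposition \ref{holder}\,(4). These two kinds of forms span $\E$.

\subsection{Proof of (4)}
The maximal cells of $\Trop(Z)$ have dimension $n$, and $\partial Z=0$, so (3) applies to all of them. Let $\gamma\in\Gamma^m$ be interior to such a cell $\sigma$. By (2) and \ref{initial},
\[
[L_\sigma]*\mu_\sigma^0=S_{\ini_\gamma Z}=[L_\sigma]*\Bigl(e_\sigma\sum_j\delta_{y_{\sigma,j}}\Bigr).
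\]
This determines $\mu^0_\sigma$. The mass of $\mu_\sigma$ is standard by (3), so it equals $m_\sigma e_\sigma$. The first estimate in (4) is now \eqref{taylor} with $N=1$.

For the second estimate, let $\Omega$ be the $n$-th power of an invariant K\"ahler form on the torus. Given $\beta\in\E$, choose a number $b$ such that $\beta^\sharp-b\Omega$ vanishes on $T_\sigma$. Let $(v_i)$ be an orthonormal basis of $L_\sigma$. The distance from a complex $n$-plane $W$ to $L_\sigma\otimes\C$ is $O(\sum_i\dist(v_i,W))$. So the density of $\beta^\sharp-b\Omega$ on $W$ is at most $K|\beta|\sum_i\dist(v_i,W)$. Since $\Omega$ is positive on $Z$, Proposition \ref{holder}\,(3) and \eqref{mass} give
\[
\int_Z\rho_{\sigma,x}(\log|z|)\,|\beta^\sharp|=m_\sigma|\la e_\sigma,\beta\ra|+O\bigl(|\beta|e^{-ar_\sigma(x)}\bigr).
\]
Apply this with $\beta=\alpha_\lambda(x)$, which differs from $\alpha_\lambda$ by $O(\lambda^{-n-1})$ on the support of $\rho_{\sigma,x}$. Then integrate over $x\in\sigma$ and sum over $\sigma$. Only the points with $|x|\le K\lambda$ contribute. They form a set of volume $O(\lambda^n)$, over which $e^{-ar_\sigma}$ has integral $O(\lambda^{n-1})$. Since $|\alpha_\lambda|=O(\lambda^{-n})$, the total error is $O(1/\lambda)$. This completes the proof of Theorem \ref{main}.\qed

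\end{document}
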